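\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dev}{dev}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\E{{\mathbb E}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}

\begin{document}
\title[Tower heights for matrices and sparse graphs]{The tower height in the Regularity Lemma for matrices and sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott proved a Regularity Lemma that applies to every real matrix and to every graph, however sparse. His proof bounds the number of classes by a tower of height $O(\epsilon^{-7})$. We determine the optimal height up to a constant factor. It is $\Theta(\epsilon^{-5})$ for matrices, and $\Theta(\epsilon^{-16/3}(\log 1/\epsilon)^{-2/3})$ for graphs and for symmetric partitions of square matrices. More generally, we find the optimal height under an upper uniformity condition, for every value of the uniformity constant.
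\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $A$ be a nonzero real matrix with row set $V$ and column set $W$. We write $d_A(X,Y)$ for the average entry on $X\times Y$, called its {\em density}, and $A^*$ for the positive multiple of $A$ whose entries have average modulus $1$. The pair $(X,Y)$ is {\em $(\epsilon)$-regular} if
$$|d_{A^*}(S,T)-d_{A^*}(X,Y)|\le\epsilon$$
whenever $S\subset X$, $T\subset Y$, $|S|\ge\epsilon|X|$ and $|T|\ge\epsilon|Y|$.

A {\em block partition} $(\cP,\cQ)$ consists of partitions of $V$ and $W$, and its {\em blocks} are the products of two classes. It is {\em symmetric} if $V=W$ and $\cP=\cQ$. Each side may have an {\em exceptional set}, which is not counted in $|\cP|$ or $|\cQ|$. The block partition is {\em balanced} if on each side the remaining classes have equal size. It is {\em $(\epsilon)$-regular} if it is balanced, the exceptional sets have sizes less than $\epsilon|V|$ and $\epsilon|W|$, and at most $\epsilon|\cP||\cQ|$ nonexceptional blocks fail to be $(\epsilon)$-regular.

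For a graph $G$ of density $d>0$, a balanced vertex partition $V_0\cup\dots\cup V_k$ with exceptional set $V_0$ is {\em $(\epsilon)$-regular} if $|V_0|<\epsilon|G|$ and, for all but $\epsilon k^2$ pairs $1\le i<j\le k$, passing to subsets of $V_i$ and $V_j$ of relative size at least $\epsilon$ changes the edge density by less than $\epsilon d$.

Kohayakawa and R\"odl (see \cite{KR}) extended Szemer\'edi's Regularity Lemma \cite{Sz} to sparse graphs with no large dense spots. Scott \cite{Sc} showed that this hypothesis can be dropped.

\begin{theorem}[Scott]\label{scott}
Given $\epsilon>0$ and a positive integer $L$, there is an $M$ with the following properties.
\begin{itemize}
\item[(i)] Every real matrix with at least $M$ rows and $M$ columns has an $(\epsilon)$-regular block partition with $L\le|\cP|,|\cQ|\le M$.
\item[(ii)] If the matrix is square, the block partition can be taken to be symmetric.
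\item[(iii)] Every graph with at least $M$ vertices has an $(\epsilon)$-regular partition with between $L$ and $M$ classes.
\end{itemize}
\end{theorem}

The proof in \cite{Sc} gives a tower of height $O(\epsilon^{-7})$ for $M$, and retuning its constants gives $O(\epsilon^{-6})$. The lower bounds in the literature come from dense graphs. Gowers \cite{G97} proved that height $\Omega(\epsilon^{-1/16})$ is necessary, and further constructions were given by Conlon and Fox \cite{CF} and by Moshkovitz and Shapira \cite{MS16}. The best bound we know of is $\Omega(\epsilon^{-2})$, due to Fox and Lov\'asz \cite{FL}; it is tight for a different notion of regularity, which sums the discrepancies of all pairs. Tight bounds are also known for a sparse problem in which one may first change a small proportion of the edges \cite{MS19}.

\subsection{Results}
We determine the height in all three parts of Theorem \ref{scott}. Put $\twr_0(x)=x$ and $\twr_{j+1}(x)=2^{\twr_j(x)}$, with nonintegral heights rounded down. In the next three theorems, $c$ and $C$ are positive absolute constants and $0<\epsilon<c$.

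\begin{theorem}[Matrices]\label{mat}
Part (i) of Theorem \ref{scott} holds with $M=\twr_{C\epsilon^{-5}}(L)$. There are arbitrarily large square $0$--$1$ matrices with no $(\epsilon)$-regular block partition satisfying $|\cP|,|\cQ|\le\twr_{c\epsilon^{-5}}(1)$.
\end{theorem}

Using one partition for both rows and columns is more expensive.

\begin{theorem}[Square matrices and sparse graphs]\label{sym}
Let
$$h=\epsilon^{-16/3}(\log1/\epsilon)^{-2/3}.$$
Parts (ii) and (iii) of Theorem \ref{scott} hold with $M=\twr_{Ch}(L)$. There are arbitrarily large graphs that have no $(\epsilon)$-regular partition with between $1/\epsilon$ and $\twr_{ch}(1)$ classes, and whose adjacency matrices have no symmetric $(\epsilon)$-regular partition with at most $\twr_{ch}(1)$ classes.
\end{theorem}

Some lower bound on the number of classes is needed for graphs, since the partition with one class is always regular.

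Both theorems are cases of a result that also covers the Kohayakawa--R\"odl lemma. Call $A$ {\em $(\eta,D)$-upper-uniform} if $|d_{A^*}(X,Y)|\le D$ whenever $|X|\ge\eta|V|$ and $|Y|\ge\eta|W|$. For adjacency matrices this is the condition of \cite{KR}, up to constant factors in $\eta$ and $D$. It is vacuous when $D=\infty$.

We refer to part (i) of Theorem \ref{scott} as the {\em rectangular case}, and to parts (ii) and (iii) as the {\em symmetric case}. Given $2\le D\le\infty$, put $D_*=\min\{D,1/\epsilon\}$ and $\ell=\log(1/\epsilon)$. Let $w=1$ in the rectangular case, and
$$w=\big\lceil\min\{\epsilon^{-1/2}\ell^{-1},\ (\epsilon^2\ell^2D_*)^{-1/3}\}\big\rceil$$
in the symmetric case.

\begin{theorem}\label{main}
Let $2\le D\le\infty$ and $h=wD_*\epsilon^{-4}$. In each of the two cases, the following hold.
\begin{itemize}
\item[(a)] With $M=\twr_{Ch}(L)$, the conclusion of Theorem \ref{scott} holds for all $(1/M,D)$-upper-uniform matrices and graphs.
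\item[(b)] There are arbitrarily large graphs $G$ whose normalized adjacency matrix has all entries at most $D$, and has no $(\epsilon)$-regular block partition (symmetric, in the symmetric case) with $|\cP|,|\cQ|\le\twr_{ch}(1)$. In the symmetric case, $G$ also has no $(\epsilon)$-regular partition with between $1/\epsilon$ and $\twr_{ch}(1)$ classes.
\end{itemize}
\end{theorem}

Taking $D=\infty$ gives Theorems \ref{mat} and \ref{sym}. The optimal height thus grows with $D$ until $D$ reaches $1/\epsilon$, and keeps the same order from then on. We prove (a) in Section \ref{upper} and (b) in Section \ref{lower}.

\subsection{Notation}
Logarithms are to base $2$, implied constants are absolute, and $\epsilon$ is always sufficiently small. We write $a\asymp b$ for $a=\Theta(b)$, and $[K]=\{1,\dots,K\}$. The {\em order} of a block partition is $\max\{|\cP|,|\cQ|\}$. A {\em random class} of a partition is the class of a uniformly random element. The average entry of a matrix $F$ is $\av F$, and $\|F\|_2^2=\av F^2$. Squares, and products inside $\av$ or with an indicator, are taken entrywise.

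Set $D_1=20D_*$ and $D_2=20\min\{D_*,1/(w\epsilon)\}$. In the symmetric case,
\begin{equation}\label{wrel}
\epsilon^{-1/4}\le w\le\epsilon^{-1/2}\qquad\text{and}\qquad D_2/D_1\asymp\epsilon w^2\ell^2.
\end{equation}
Indeed, if $w_1,w_2$ are the two terms in the definition of $w$, then the ratio of $D_2/D_1$ to $\epsilon w^2\ell^2$ is $\min\{(w_1/w)^2,(w_2/w)^3\}$.

\section{Averaging}

Let $E_\cP$ be the orthogonal projection that averages a function over each class of $\cP$. Thus $E_\cP F$ averages within columns, $FE_\cQ$ averages within rows, and $F_{\cP,\cQ}=E_\cP FE_\cQ$ averages over blocks. The {\em cut norm} on $X\times Y$ is
$$\|F\|_{X,Y}=\max_{|f|,|g|\le1}\E_{x\in X,y\in Y}f(x)F(x,y)g(y).$$
We write $\|F\|_{\cP,\cQ}$ for its mean over independent random classes $X\in\cP$ and $Y\in\cQ$. If $(\cP',\cQ')$ refines $(\cP,\cQ)$, then
\begin{equation}\label{mono}
\max\{\|E_{\cP'}F\|_{\cP,\cQ},\|FE_{\cQ'}\|_{\cP,\cQ}\}\le\|F\|_{\cP,\cQ}\le\|F\|_{\cP',\cQ'},
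\end{equation}
by averaging the test functions and by the triangle inequality. For a matrix $F$ on $X\times Y$, put $\square(F)=\E_{y,y'}(\E_xF(x,y)F(x,y'))^2$. Then
\begin{equation}\label{box}
\|F\|_{X,Y}^4\le\square(F)\le\|F\|_\infty^3\|F\|_{X,Y}.
\end{equation}
The first inequality is Cauchy--Schwarz applied twice. For the second, expand the square and fix one row and one column.

The next lemma is a variant of the weak regularity lemma of Frieze and Kannan \cite{FK}. It says that at the cost of one exponential we can reduce regularity to a question about degrees, provided the two sides are partitioned at different scales. (A related remark appears in \cite{FL}.)

\begin{lemma}\label{onesided}
Let $\|B\|_2\le1$ and $0<\gamma<1$. Every block partition $(\cP,\cQ)$ of order at most $k$ has a refinement $(\cP',\cQ')$ of order at most $k4^{k/\gamma^2}$ such that
$$\|B-BE_{\cQ'}\|_{\cP,\cQ'}\le\gamma\qquad\text{and}\qquad\|B-E_{\cP'}B\|_{\cP',\cQ}\le\gamma.$$
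In particular, $\|B-B_{\cP',\cQ'}\|_{V,W}\le2\gamma$. If $(\cP,\cQ)$ is symmetric, the refinement can be taken to be symmetric.
\end{lemma}

\begin{proof}
Start with $(\cP',\cQ')=(\cP,\cQ)$. If the first inequality fails, choose $\pm1$-valued functions $f,g$ attaining the cut norm on each block of $(\cP,\cQ')$. Split each class of $\cQ'$ according to the values of the at most $k$ functions $g$ defined on it, and call the result $\cQ''$. Then $\av|BE_{\cQ''}-BE_{\cQ'}|>\gamma$, and so $\|BE_{\cQ''}\|_2^2>\|BE_{\cQ'}\|_2^2+\gamma^2$. Replace $\cQ'$ by $\cQ''$, and do the same to $\cP'$ if symmetry is required. A failure of the second inequality is treated in the same way.

The quantity $\|BE_{\cQ'}\|_2^2+\|E_{\cP'}B\|_2^2$ is at most $2$ and never decreases under refinement, so there are at most $2/\gamma^2$ steps. The last inequality follows from \eqref{mono}.
\end{proof}

We shall first construct classes as measures. For probability measures $\mu$ on $V$ and $\nu$ on $W$, define the seminorm
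$$\dev(F)=\dev_{\mu,\nu}(F)=\epsilon^{-2}\max_{f,g}\Big|\iint f(x)F(x,y)g(y)\,d\mu\,d\nu\Big|,$$
where $0\le f,g\le1$, $\int f\,d\mu\le\epsilon$ and $\int g\,d\nu\le\epsilon$. Suppose that $\mu$ is the average of the uniform measures on $X_1,\dots,X_N$, and $\nu$ is the average of those on $Y_1,\dots,Y_{N'}$. Then
\begin{equation}\label{devcut}
\dev(F)\le\frac1{\epsilon^2NN'}\sum_{i,j}\|F\|_{X_i,Y_j}.
\end{equation}
If every row of $F$ is constant on each $Y_j$, then Cauchy--Schwarz gives
\begin{equation}\label{devdeg}
\dev(F)^2\le\frac1\epsilon\max_j\int d_F(\{x\},Y_j)^2\,d\mu\le\frac{N'}\epsilon\iint F^2\,d\mu\,d\nu.
\end{equation}
The factor $N'$ can be omitted if every row is constant on $\bigcup_jY_j$.

\section{Proofs of the upper bounds}\label{upper}

The argument has three steps.
\begin{itemize}
\item We refine until Scott's potential, taken with the two cutoffs $D_1$ and $D_2$, can hardly be increased by a further tower of height $O(w)$. In that range $A$ can be replaced by a step matrix plus a bounded matrix of small norm.
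\item We regularize the bounded matrix using classes from $w$ different scales. Pairs from different scales are handled by Lemma \ref{onesided}. Pairs from the same scale are rare, and we gain a further factor $\ell^2$ on them by merging classes.
\item We round the resulting measures to a balanced partition.
\end{itemize}
Throughout this section $A=A^*$ and $\kappa=c_0\epsilon^4/D_1$, where $c_0$ is a small absolute constant. In the symmetric case, the block partitions that we refine or construct are all symmetric.

\subsection{Passing to a bounded matrix}
We use the convex function from \cite{Sc} (see also \L uczak \cite{Lu}):
$$\phi_b(t)=\begin{cases}t^2&\text{if }|t|\le2b,\\4b(|t|-b)&\text{otherwise.}\end{cases}$$
It satisfies $0\le\phi_b(t)\le4b|t|$, and
\begin{equation}\label{breg}
\phi_b(t+u)-\phi_b(t)-\phi_b'(t)u\ge\min\{u^2,b|u|\}\qquad\text{if }|t|\le b.
\end{equation}
Equality holds for $|u|\le b$, and the other values follow by convexity. The minimax step below is borrowed from proofs of the dense model theorem \cite{G10,RTTV}.

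\begin{lemma}\label{model}
Let $m$ be a function on the positive integers, let $k_0\ge1$, and put $k_{i+1}=k_im(k_i)^r$, where $r=\lceil\epsilon^{-13}\rceil$. For some $i\le8/\kappa$ there are a block partition $(\cP,\cQ)$ of order at most $k=k_i$ and a matrix $B$ with the following properties. Let $\Lambda_j$ be the set of positions where $|A_{\cP,\cQ}|\le D_j$, and let $H=(A-A_{\cP,\cQ})1_{\Lambda_1}$. Then
\begin{equation}\label{Bprop}
\|B\|_\infty\le D_1,\qquad\|B\|_2^2\le\kappa D_1,\qquad\|B1_{\Lambda_2}\|_2^2\le\kappa D_2.
\end{equation}
Moreover, $\av((H-B)G)\le2\kappa$ for every matrix $G$ with entries in $[-1,1]$ that is constant on the blocks of some block partition of order at most $m(k)$.
\end{lemma}

\begin{proof}
The potential
$$\Psi(\cP,\cQ)=\sum_{j=1}^2D_j^{-1}\av\phi_{D_j}(A_{\cP,\cQ})$$
lies in $[0,8]$. Start with the trivial partition. At step $i$, pass to a refinement of order at most $k_{i+1}$ that increases $\Psi$ by more than $\kappa$, if there is one. We stop at some $i\le8/\kappa$ with a block partition $(\cP,\cQ)$.

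Let $(\cP',\cQ')$ be any refinement of order at most $k_{i+1}$, and put $u=A_{\cP',\cQ'}-A_{\cP,\cQ}$. Since $u$ has mean zero on each block of $(\cP,\cQ)$, convexity and \eqref{breg} give
$$\sum_{j=1}^2\av\big(1_{\Lambda_j}\min\{u^2/D_j,|u|\}\big)\le\kappa.$$
Let $B'=u$ at the positions of $\Lambda_2$ where $|u|\le D_2$ and at the positions of $\Lambda_1\setminus\Lambda_2$ where $|u|\le D_1$, and let $B'=0$ elsewhere. Then $B'$ satisfies \eqref{Bprop}, and
\begin{equation}\label{close}
\av|H_{\cP',\cQ'}-B'|\le\kappa.
\end{equation}

The matrices satisfying \eqref{Bprop} form a compact convex set. By the minimax theorem, it is therefore enough to find a suitable $B$ separately for each convex combination $G$ of the test matrices in the statement. Sample $r$ test matrices independently from this combination, and let $G'$ be their average. Each entry of $|G-G'|$ has expectation at most $r^{-1/2}$, and $\av|H|\le2$. So for some choice,
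$$\av\big((|H|+D_1)|G-G'|\big)\le(2+D_1)r^{-1/2}\le\kappa.$$
The matrix $G'$ is constant on the blocks of a refinement $(\cP',\cQ')$ of order at most $k_{i+1}$. The corresponding $B'$ has $\av((H-B')G')\le\kappa$ by \eqref{close}, and hence $\av((H-B')G)\le2\kappa$.
\end{proof}

\subsection{Merging classes}
Let $\cR'$ refine a partition $\cR$ of $V$. An {\em $N$-mixture} for $(\cR,\cR')$ is the random measure obtained by choosing a random class $X^*\in\cR$, choosing $N$ independent random classes $X_1,\dots,X_N\in\cR'$ inside $X^*$, and averaging the uniform measures on the $X_i$. Its mean is the uniform measure on $V$.

We shall need the Cotlar--Stein lemma \cite[Chapter VII]{St}: if finitely many Hilbert space operators $O_p$ satisfy $\sum_q\|O_p^*O_q\|^{1/2}\le R$ and $\sum_q\|O_pO_q^*\|^{1/2}\le R$ for every $p$, then $\|\sum_pO_p\|\le R$.

\begin{lemma}\label{merge}
Let $\Delta$ be a $V\times V$ matrix with $\|\Delta\|_\infty\le80/\epsilon$ and $\|\Delta\|_{\cR',\cR},\|\Delta\|_{\cR,\cR'}\le2\epsilon^{30}$. Choose $N,N'$ independently and uniformly from $\{1,2,4,\dots,2^{J-1}\}$, where $2^{J-1}\le\epsilon^{-1/2}$. Let $\mu$ and $\nu$ be independent $N$- and $N'$-mixtures for $(\cR,\cR')$. Then
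$$\Pr\big(\dev(\Delta)>\epsilon/20\big)=O\Big(\frac{\|\Delta\|_2^2}{\epsilon^4J^2}+\epsilon^2\Big).$$
\end{lemma}

\begin{proof}
Fix $N,N'$ for the moment, and put $\delta=\epsilon/20$, $\alpha=N\epsilon$, $\beta=N'\epsilon$ and $\tau=\delta\sqrt{\alpha\beta}$. Give each class of $\cR'$ its uniform probability measure. The block $X\times Y$ of $\Delta$ defines an operator $L^2(Y)\to L^2(X)$, with singular value decomposition $\sum_p\lambda_pu_p\otimes v_p$. The mean of $\sum_p\lambda_p^2$ over random $X,Y\in\cR'$ is $\|\Delta\|_2^2$.

Let $X_i\subset X^*$ and $Y_j\subset Y^*$ be the classes defining $\mu$ and $\nu$, and let $\Delta_{ij}$ be the operator for $X_i\times Y_j$. If $f,g$ are test functions for $\dev$, with restrictions $f_i,g_j$, then $\sum_i\E f_i\le\alpha$ and $\sum_j\E g_j\le\beta$. We must bound
\begin{equation}\label{bilin}
\frac1{\alpha\beta}\Big|\sum_{i,j}\langle f_i,\Delta_{ij}g_j\rangle\Big|
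\end{equation}
by $\delta$. Write $\Delta_{ij}=\Delta_{ij}^-+\Delta_{ij}^+$, where $\Delta_{ij}^-$ collects the terms with $\lambda_p\le\tau/4$.

{\em Small singular values.} For $j\ne j'$, the expected squared Hilbert--Schmidt norm of $\Delta_{ij}^*\Delta_{ij'}$ is $\E\,\square(\Delta|_{X_i\times Y^*})$, which is $O(\epsilon^{27})$ by \eqref{box}. The same bound holds for $\Delta_{ij}\Delta_{i'j}^*$ with $i\ne i'$. There are at most $2\epsilon^{-3/2}$ such products, so with probability $1-O(\epsilon^2)$ all have norm at most $\epsilon^8$. This remains true with $\Delta^-$ in place of $\Delta$, since $\Delta_{ij}^-$ can be obtained by composing $\Delta_{ij}$ with an orthogonal projection on either side.

Regard the $\Delta_{ij}^-$ as operators from $\bigoplus_jL^2(Y_j)$ to $\bigoplus_iL^2(X_i)$. By Cotlar--Stein, their sum has norm at most $\tau/4+\epsilon^{-1/2}\epsilon^4\le\tau/2$. As $\sum\|f_i\|^2\le\alpha$ and $\sum\|g_j\|^2\le\beta$, they contribute at most $\delta/2$ to \eqref{bilin}.

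{\em Large singular values.} For a unit vector $u\in L^2(X)$, put
$$\hat u(\alpha)=\alpha^{-1/2}\max\{|\langle f,u\rangle|:0\le f\le1,\ \E f\le\alpha\},$$
and let $f_\alpha$ attain the maximum. The vectors $\alpha^{-1/2}f_\alpha$ for $\alpha=2^a\epsilon$ and $\alpha=2^{a'}\epsilon$ have inner product between $0$ and $2^{-|a-a'|/2}$. Their Gram matrix, as $N$ varies, thus has row sums less than $6$, and so
\begin{equation}\label{bessel}
\sum_N\hat u(N\epsilon)^2\le6.
\end{equation}
The contribution of the $\Delta_{ij}^+$ to \eqref{bilin} is at most
$$\Sigma_{N,N'}=(\alpha\beta)^{-1/2}\sum_{i,j}\ \sum_{p:\lambda_p>\tau/4}\lambda_p\hat u_p(\alpha)\hat v_p(\beta),$$
where the inner sum refers to the block $X_i\times Y_j$. Since $NN'=\alpha\beta/\epsilon^2$,
$$\E\Sigma_{N,N'}=\epsilon^{-2}\,\E_{X,Y}\sum_p\lambda_p\sqrt{\alpha\beta}\;\hat u_p(\alpha)\hat v_p(\beta)\,1\big[\sqrt{\alpha\beta}<4\lambda_p/\delta\big].$$
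Now sum over $N$ and $N'$. For each value of $\alpha\beta$, the sum of $\hat u_p(\alpha)\hat v_p(\beta)$ is at most $6$, by \eqref{bessel} and Cauchy--Schwarz. The permitted values of $\sqrt{\alpha\beta}$ lie in a geometric progression and have sum $O(\lambda_p/\delta)$. Hence
$$\sum_{N,N'}\E\Sigma_{N,N'}=O(\epsilon^{-2}\delta^{-1}\|\Delta\|_2^2).$$
Divide by $J^2$ and apply Markov's inequality with threshold $\delta/2$.
\end{proof}

\subsection{Finding good classes}
A {\em fractional partition} of $V$ is a random probability measure on $V$ that takes finitely many values and has uniform mean.

\begin{lemma}\label{frac}
Let $\cP,\cQ,B$ and $k\ge1/\epsilon$ be as in Lemma \ref{model}. Suppose that the proportions of positions outside $\Lambda_1$ and $\Lambda_2$ are at most $\epsilon/10$ and $w\epsilon/10$. Then there are independent fractional partitions $\mu$ of $V$ and $\nu$ of $W$, identically distributed in the symmetric case, such that:
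\begin{itemize}
\item[(i)] each takes at most $\twr_{2w+2}(k)$ values, and all the values are constant on the classes of one block partition of order at most $\twr_{2w}(k)$;
\item[(ii)] with probability at least $1-\epsilon/2$, the measure $\mu\times\nu$ is supported on one block of $(\cP,\cQ)$ inside $\Lambda_1$, and $\dev(B)\le\epsilon/4$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma \ref{onesided} with $\gamma=\epsilon^{30}$. Each application raises a bound $k'\ge k$ on the order to at most $\twr_2(k')$. In both cases below, $\mu\times\nu$ is supported on a random block of $(\cP,\cQ)$, which lies outside $\Lambda_1$ with probability at most $\epsilon/10$.

In the rectangular case, let $(\cP',\cQ')$ be given by Lemma \ref{onesided}. Take $\mu$ uniform on a random class of $\cP$, and $\nu$ uniform on a random class of $\cQ'$. By \eqref{devdeg} and \eqref{devcut},
$$\E\dev(BE_{\cQ'})^2\le c_0\epsilon^3\qquad\text{and}\qquad\E\dev(B-BE_{\cQ'})\le\gamma/\epsilon^2.$$
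Markov's inequality gives (ii).

In the symmetric case, let $\cP_0=\cP$, and obtain $\cP_{t+1}$ from $\cP_t$ by Lemma \ref{onesided} for $0\le t\le w$. Write $E_t=E_{\cP_t}$ and $J=\lfloor\log w\rfloor+1$, so that $J\asymp\ell$. Choose $s\in[w]$ and $N\in\{1,2,4,\dots,2^{J-1}\}$ uniformly, and let $\mu$ be an $N$-mixture for $(\cP_{s-1},\cP_s)$. Let $\nu$ be an independent copy, with parameters $t$ and $N'$. Then (i) holds. We use the decomposition
$$B=BE_t+E_sB-E_sBE_t+\Gamma,\qquad\Gamma=(I-E_s)B(I-E_t).$$

The rows of $BE_{t-1}$ are constant on the support of $\nu$, and $N'\le w$. So \eqref{devdeg} gives
$$\E\dev(BE_t)^2\le\frac2{w\epsilon}\sum_{t=1}^w\big(\|BE_{t-1}\|_2^2+w\|B(E_t-E_{t-1})\|_2^2\big)\le\frac{4\|B\|_2^2}\epsilon\le4c_0\epsilon^3.$$
The same bound holds for $E_sB$. Also $\dev(E_sBE_t)\le\dev(BE_t)$, as $E_s$ maps test functions for $\mu$ to test functions. With probability $1-O(c_0\epsilon)$, each of the first three terms therefore has $\dev$ at most $\epsilon/20$.

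Put $\Delta_s=(E_{s+1}-E_s)B(E_{s+1}-E_s)$. Let $\Gamma'=\Gamma$ if $s\ne t$, and $\Gamma'=\Gamma-\Delta_s$ if $s=t$. If $s<t$, then \eqref{mono} gives
$$\|\Gamma\|_{\cP_s,\cP_t}\le2\|B-BE_t\|_{\cP_{t-1},\cP_t}\le2\gamma,$$
and the case $s>t$ is similar. If $s=t$, then
$$\Gamma'=(I-E_s)B(I-E_{s+1})+(I-E_{s+1})B(E_{s+1}-E_s),$$
and so $\|\Gamma'\|_{\cP_s,\cP_s}\le4\gamma$. By \eqref{devcut}, $\dev(\Gamma')\le\epsilon/20$ with probability $1-O(\epsilon^2)$.

It remains to bound $\dev(\Delta_s)$ when $s=t$. The probability that $s=t$ and the support lies outside $\Lambda_2$ is at most $\epsilon/10$, so we may replace $\Delta_s$ by $\Delta_s1_{\Lambda_2}$. Since $\Delta_s=E_{s+1}(B-E_sB)(E_{s+1}-E_s)$, we have $\|\Delta_s\|_{\cP_s,\cP_{s-1}}\le2\gamma$, and similarly with the partitions exchanged. Also $\|\Delta_s\|_\infty\le4D_1\le80/\epsilon$. As $\Lambda_2$ is a union of blocks of $(\cP_0,\cP_0)$, Lemma \ref{merge} applies to $\Delta_s1_{\Lambda_2}$. These matrices are projections of $B1_{\Lambda_2}$ onto mutually orthogonal subspaces, so $\sum_s\|\Delta_s1_{\Lambda_2}\|_2^2\le\kappa D_2$. The probability that $s=t$ and $\dev(\Delta_s1_{\Lambda_2})>\epsilon/20$ is thus
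$$O\Big(\frac{\kappa D_2}{w^2\epsilon^4\ell^2}+\epsilon^2\Big)=O(c_0\epsilon),$$
by \eqref{wrel}. Adding the five terms proves (ii), provided $c_0$ is small.
\end{proof}

\subsection{Rounding}
\begin{proof}[Proof of Theorem \ref{main}(a)]
Apply Lemma \ref{model} with $k_0=\max\{L,\lceil1/\epsilon\rceil\}$ and $m(k)=(q+1)4^q$, where $q=q(k)=\twr_{2w+4}(k)$. Then $k_{i+1}\le\twr_{2w+6}(k_i)$ and $w/\kappa=O(h)$. So if $C$ is large, the final value of $k$ satisfies $\twr_3(q)\le M$.

We check the hypothesis of Lemma \ref{frac}. If $D_j=20D$, then every block outside $\Lambda_j$ has a side of relative size less than $1/M$, and these blocks cover a proportion at most $2k/M\le\epsilon/10$. Otherwise the proportion outside $\Lambda_j$ is at most $1/D_j$, which is $\epsilon/20$ for $j=1$ and $w\epsilon/20$ for $j=2$. Let $\mu,\nu$ be given by Lemma \ref{frac}. Refine the partition in (i) by Lemma \ref{onesided}, with $\gamma=q^{-3}$. This gives $(\cP^*,\cQ^*)$, of order at most $\twr_2(q)$, such that $B^\circ=B_{\cP^*,\cQ^*}$ satisfies $\|B-B^\circ\|_{V,W}\le2q^{-3}$.

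For each value $\mu_0$ of $\mu$, form $\lfloor q\Pr(\mu=\mu_0)\rfloor$ classes, each taking $\lfloor\mu_0(R)|V|/q\rfloor$ elements from every $R\in\cP^*$. All these classes can be made disjoint, since $\mu$ has uniform mean. Trim them to the common size $\lfloor|V|/q\rfloor-|\cP^*|$, and put the unused elements in the exceptional set. There are between $(1-\epsilon/100)q\ge L$ and $q$ classes, each of size at least $(1-\epsilon/100)|V|/q$. So the exceptional set is small enough. Treat the columns in the same way, making identical choices in the symmetric case.

At most $\epsilon q^2/2$ of the new blocks $Z\times Z'$ come from pairs $(\mu_0,\nu_0)$ that fail (ii). Next, the $\pm1$-valued functions attaining all the norms $\|H-B\|_{Z,Z'}$ combine into one test matrix for Lemma \ref{model}, which is zero on exceptional blocks. The mean of these norms is therefore at most $3\kappa\le3c_0\epsilon^4$. Thus $\|H-B\|_{Z,Z'}\le\epsilon^3/20$ for all but a proportion $60c_0\epsilon$ of the blocks. In total we have excluded a proportion less than $\epsilon$.

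Let $Z\times Z'$ be a remaining block, and let $S\subset Z$ and $T\subset Z'$ have relative size at least $\epsilon$. Put $\theta=\epsilon q|Z|/|V|\in[0.99\epsilon,\epsilon]$. On each $R\in\cP^*$ with $\mu_0(R)>0$, set
$$f=\frac{\theta|S\cap R|}{\mu_0(R)|S|},$$
and set $f=0$ elsewhere. Then $0\le f\le1$ and $\int f\,d\mu_0=\theta$. Define $g$ and $\theta'$ from $T$ in the same way. We have $\iint fBg\,d\mu_0\,d\nu_0=\theta\theta'd_{B^\circ}(S,T)$, and so $|d_{B^\circ}(S,T)|\le\epsilon/3$. The two cut norm bounds show that $|d_{B-B^\circ}(S,T)|$ and $|d_{H-B}(S,T)|$ are at most $\epsilon/20$. Hence $|d_H(S,T)|\le\epsilon/2$. Since $A-H$ is constant on $Z\times Z'$, the block is $(\epsilon)$-regular.

For a graph, apply the symmetric case to its adjacency matrix with $\epsilon/2$ in place of $\epsilon$.
\end{proof}

\section{Proofs of the lower bounds}\label{lower}

Following Gowers \cite{G97}, we take a sequence of rapidly growing partitions and perturb the weights at each level. As in \cite{CF}, only a sparse random set of pairs is perturbed, and as in \cite{FL}, the weights perform a random walk. One-sided perturbations were used by Garbe and Hladk\'y \cite{GH}. Our analysis differs from these. We show that every partition behaves, on average, as though its classes had been chosen before the perturbations. Irregularity can then be detected by changing signs.

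\subsection{The construction}
We define a symmetric matrix $A$ on a set $V$ of size $n$. It is a blow-up of a matrix that does not depend on $n$, and we take $n$ large and suitably divisible. Unspecified entries are $0$.

{\em Layers.} Let $r=\lceil\epsilon^{-1/4}\rceil$. Split $V$ into $U_0,\dots,U_r$ with $|U_i|=u_in$, where $u_r=1/2$ and $u_i=1/(2r)$ for $i<r$. Split $U_i$ into $m_i$ equal {\em cells}, where $m_0=100$ and $m_{i+1}=\lceil e^{m_i/8}\rceil$. Assign to the cells of $U_{i+1}$ vectors in $\{0,1\}^{m_i}$ at pairwise Hamming distance at least $m_i/4$. This can be done greedily, since a ball of radius $m_i/4$ has at most $e^{-m_i/8}2^{m_i}$ points. Index the coordinates by the cells of $U_i$, and use these vectors as the entries of $A$ between $U_i$ and $U_{i+1}$.

{\em Levels.} The rest of the construction takes place in $U=U_r$. Let $\cT_0$ be its partition into cells, and write $n_t=|\cT_t|$. Obtain $\cT_{t+1}$ by splitting each cell of $\cT_t$ into $\lceil2^{n_t^{1/4}}\rceil$ equal {\em children}. We write $[x]_t$ for the cell of $\cT_t$ containing $x$. Note that $n_0\ge\twr_{10}(1/\epsilon)$ and $n_{t+2}\ge2^{n_t}$.

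There are two types of perturbation, $i=1,2$; in the rectangular case only type $1$ is used. Set
$$\beta=40000\epsilon,\qquad\delta=3\beta,\qquad\rho=800\beta/w,\qquad J=\lfloor\log(1/(20\beta))\rfloor,$$
$$p_1=10^{11}\epsilon,\qquad p_2=wp_1,\qquad v_1=2\rho\delta^2,\qquad v_2=(J+1)^2\beta^2\delta^2,$$
$$\omega_i=\min\{D,1/p_i\},\qquad h_i=\lfloor\omega_i^2/(160v_i)\rfloor,\qquad s_i=\lceil1/(4p_i\omega_i)\rceil.$$
Then $2\le\omega_i\asymp D_i$ and $h_i\ge w$. Also
$$s_1h_1\asymp\frac{D_1w}{\epsilon^4}\asymp h\qquad\text{and}\qquad s_2h_2\asymp\frac{D_2}{w\epsilon^5\ell^2}\asymp h,$$
the last by \eqref{wrel}. Let $t^*=\min_is_ih_i-1$. The {\em levels} are $0,\dots,t^*$. For $0\le j<s_i$, let $I_{ij}$ be the set of levels $t$ with $jh_i\le t<(j+2)h_i$. For each type $i$, any set of at most $w$ consecutive levels lies in some $I_{ij}$.

We now make the following independent random choices. Each unordered pair of distinct cells of $\cT_0$ receives at most one {\em label} $(i,j)$, each label having probability $p_i$. This is possible since $s_ip_i\le1/2$. For each level $t$, and each unordered pair $\{X,Y\}$ of cells of $\cT_t$ lying in different cells of $\cT_0$, we choose:
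\begin{itemize}
\item variables $\xi(X',Y)$ and $\xi(Y',X)$, for all children $X'$ of $X$ and $Y'$ of $Y$, equal to $\pm1$ with probability $\rho/2$ each and to $0$ otherwise;
\item for all $0\le a,b\le J$, an {\em $(a,b)$-bump} $\sigma1_S(x)1_T(y)$ on $X\times Y$. Here $\sigma=\pm1$ with probability $2^{a+b}\beta^2/2$ each and $\sigma=0$ otherwise, $S$ includes each child of $X$ with probability $2^{-a}$, and $T$ includes each child of $Y$ with probability $2^{-b}$. Its transpose serves as the $(b,a)$-bump on $Y\times X$.
\end{itemize}
Suppose that $\{[x]_0,[y]_0\}$ has label $(i,j)$. If $i=1$, let
$$\zeta_t=\xi([x]_{t+1},[y]_t)+\xi([y]_{t+1},[x]_t).$$
If $i=2$, let $\zeta_t$ be the sum of the values at $(x,y)$ of the bumps on $[x]_t\times[y]_t$. Then $A(x,y)$ is the point of $[0,2\omega_i]$ nearest to
\begin{equation}\label{walk}
\omega_i+\delta\sum_{t\in I_{ij}}\zeta_t.
\end{equation}

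Given the label, the terms in \eqref{walk} are independent and centred, with total variance at most $2h_iv_i\le\omega_i^2/80$. So if $R$ is obtained from \eqref{walk} by deleting a fixed set of the variables $\xi$ or of the bumps, then Chebyshev's inequality gives
\begin{equation}\label{clip}
\Pr\big(R\notin[\delta,2\omega_i-\delta]\big)\le1/20.
\end{equation}
All entries of $A$ lie in $[0,2\omega_1]\subset[0,1/\epsilon]$, and
\begin{equation}\label{avg}
\E\av A\le1+\sum_i2\omega_ip_is_i\le6.
\end{equation}

Call a block of $A$ {\em good} if any two of its submatrices, each having a proportion at least $\epsilon$ of its rows and of its columns, differ in density by at most $50\epsilon$. Call a block partition {\em fair} if it is balanced, its exceptional sets have size less than $\epsilon n$, and all but a proportion $3\epsilon$ of its nonexceptional blocks are good. We shall show that fair partitions have order greater than $n_{t^*}$.

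\subsection{Reaching the first level}
Given a partition of $V$, call a vertex of $U_i$ {\em anchored} if its class $Z$ is nonexceptional and its cell $X$ satisfies $|Z\cap X|\ge10^{-4}u_i|Z|$. The following argument is in the style of \cite{G97,MS16}.

\begin{lemma}\label{anchor}
On each side of a fair block partition, at least $9/10$ of the vertices of each $U_i$ are anchored.
\end{lemma}

\begin{proof}
At most $\epsilon n+0.01u_0n$ vertices of $U_0$ are unanchored. Suppose the claim holds for $U_i$ on both sides, but fails for $U_{i+1}$, say for the columns. For a nonexceptional column class $Z'$, let $N(Z')$ be its set of unanchored vertices in $U_{i+1}$. The classes with $|N(Z')|\ge u_{i+1}|Z'|/100$ cover at least $0.08u_{i+1}n$ vertices. Fix such a class.

No cell contains more than $1/100$ of $N(Z')$. For a cell $X$ of $U_i$, let $\theta_X$ be the proportion of $N(Z')$ whose coordinate $X$ equals $1$. By the distance condition, the mean of $2\theta_X(1-\theta_X)$ is at least $0.99/4$. Hence $0.02\le\theta_X\le0.98$ for at least $2/5$ of the cells $X$. These cells contain at least $0.3u_in$ vertices that are anchored for the rows.

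Let $Z$ and $X$ be the row class and the cell of such a vertex. Then $(Z\cap X)\times N(Z')$ splits into submatrices of densities $0$ and $1$, all of whose sides have relative size at least $\epsilon$. So $Z\times Z'$ is not good. The blocks that are not good therefore cover at least $0.024u_iu_{i+1}n^2>3\epsilon n^2$ positions, a contradiction.
\end{proof}

\subsection{Sampling}
Call a matrix {\em $\alpha$-flat} if any two submatrices, each having a proportion at least $\alpha$ of its rows and of its columns, differ in density by at most $\alpha$. Put $K=\twr_3(\lceil1/\epsilon\rceil)$. For $K$-tuples $\bx$ and $\by$, write $F[\bx,\by]$ for the $K\times K$ matrix $(F(x_i,y_j))$. We need a standard type of sampling lemma (compare \cite{BCLSV}).

\begin{lemma}\label{sample}
Let $F$ be a $\beta/2$-flat matrix on $X\times Y$ with entries in $[0,1/\epsilon]$, where $|X|$ and $|Y|$ are sufficiently large. If $\bx\in X^K$ and $\by\in Y^K$ are independent and uniform, then $F[\bx,\by]$ is $\beta$-flat with probability at least $1-\epsilon$.
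\end{lemma}

\begin{proof}
Apply Lemma \ref{onesided} to $\epsilon F$ and the trivial partition, with $\gamma=\epsilon^{30}$. We obtain a block average $F'$, of order at most $4^{1/\gamma^2}$, with $\|F-F'\|_{X,Y}\le2\epsilon^{29}$. By \eqref{box},
$$\E\,\square\big((F-F')[\bx,\by]\big)\le\square(F-F')+2\epsilon^{-4}/K\le3\epsilon^{26}.$$
So with probability at least $1-3\epsilon^2$, the sampled matrix $(F-F')[\bx,\by]$ has cut norm at most $\epsilon^6$. By the choice of $K$, with probability at least $1-\epsilon^2$ the empirical distribution of the classes on each side is within $\epsilon^6$ of the true one in $\ell^1$.

Assume both events. Given $S\subset[K]$ with $|S|\ge\beta K$, choose $\tilde S\subset X$ so that, for each row class $R$, the ratio $|\tilde S\cap R|/|X|$ is as close as possible to $|\{i\in S:x_i\in R\}|/K$. The total error is $O(\epsilon^6)$, so $|\tilde S|\ge\beta|X|/2$. Define $\tilde T$ from $T\subset[K]$ similarly. The sum of $F[\bx,\by]$ over $S\times T$, divided by $K^2$, is within $O(\epsilon^5)$ of the sum of $F$ over $\tilde S\times\tilde T$, divided by $|X||Y|$. The two densities therefore differ by $O(\epsilon^3)\le\beta/4$, and the lemma follows.
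\end{proof}

A {\em sample} is a $K$-tuple of vertices in one cell of $\cT_0$. Its {\em shape} is the sequence $\Pi=(\Pi_0,\dots,\Pi_{t^*+1})$ of partitions of $[K]$ induced by the $\cT_t$. For fixed samples $\bx,\by$ in different cells of $\cT_0$, the probability over the construction that $A[\bx,\by]$ is not $\beta$-flat depends only on their shapes. Call this probability $\pi(\Pi,\Pi')$; it is symmetric in its arguments.

A random sample is {\em spread} if, for every $t$, each of its entries lies in any given cell of $\cT_t$ with probability at most $2/n_t$. In the next lemma, the distributions of the samples are allowed to depend on $A$.

\begin{lemma}\label{transfer}
With probability greater than $1/2$, the matrix $A$ has the following property. For all independent spread random samples $\bx,\by$, with shapes $\Pi,\Pi'$,
$$\Pr\nolimits_{\bx,\by}\big(A[\bx,\by]\text{ is not $\beta$-flat}\big)\ge\E_{\bx,\by}\,\pi(\Pi,\Pi')-2\epsilon.$$
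\end{lemma}

\begin{proof}
Let $\chi(\bx,\by)$ indicate that $A[\bx,\by]$ is not $\beta$-flat. Let $\chi_t$ be its conditional expectation given the choices at levels at most $t$, where labels belong to level $0$. Thus $\chi_{t^*}=\chi$, and $\chi_{-1}=\pi(\Pi,\Pi')$ for samples in different cells of $\cT_0$. The difference $G_t=\chi_t-\chi_{t-1}$ lies in $[-1,1]$. It depends on the samples only through their shapes and the cells of $\cT_{t+1}$ containing their entries.

Fix $t$, and put $z=\lceil n_t^{1/3}\rceil$ and $\gamma=\epsilon/(2t^*+2)$. Call a family of samples $\bx^1,\dots,\bx^z,\by^1,\dots,\by^z$ {\em disjoint} if no cell of $\cT_t$ meets two of them. Condition on the levels before $t$. For a disjoint family, the $z^2$ variables $G_t(\bx^a,\by^b)$ depend on choices attached to disjoint sets of pairs of cells. They are therefore independent, with mean zero. By Hoeffding's inequality, their average is below $-\gamma$ with probability at most $\exp(-\gamma^2z^2/2)$.

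The number of families that need to be distinguished is at most
$$(n_{t+1}K^{t^*+2})^{2Kz}=\exp\big(O(Kzn_t^{1/4})\big).$$
Since $n_t^{1/12}$ is much larger than $K/\gamma^2$, the probability that some disjoint family fails is at most $e^{-z}$. So with probability greater than $1/2$, no disjoint family fails at any level. Fix such an outcome.

Given spread distributions, draw the $\bx^a$ and $\by^b$ independently from them. The family is disjoint with probability at least $1-2(2zK)^2/n_t\ge1-\gamma$. Hence $\E_{\bx,\by}G_t\ge-2\gamma$. Now sum over $t$, and note that $\bx$ and $\by$ lie in the same cell of $\cT_0$ with probability at most $2/n_0\le\epsilon$.
\end{proof}

\subsection{Changing signs}
Give $[K]$ its uniform probability measure. A shape is {\em separated} if $\Pi_{t^*+1}$ consists of singletons. A class of $\Pi_t$ is {\em heavy} if it has measure at least $\beta$. The {\em depth} of an index is the largest $t$ for which its class in $\Pi_t$ is heavy. In a separated shape, every depth lies between $0$ and $t^*$.

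We shall use two simple observations.
\begin{itemize}
\item[(O1)] Suppose that two $K\times K$ matrices agree on one submatrix, and differ in density by at least $\delta$ on another, where all four sides have measure at least $\beta$. Since $\delta>2\beta$, they cannot both be $\beta$-flat.
\item[(O2)] Suppose that a random subset of $[K]$ is chosen independently within disjoint groups of measure less than $\beta$, and has expected measure $\theta\ge2\beta$. Its measure has variance at most $\beta\theta$, and so is less than $\beta$ with probability at most $4\beta/\theta$.
\end{itemize}

\begin{lemma}\label{typeone}
Let $\Pi,\Pi'$ be separated. Suppose that at least half the indices have depth at most $t_0$ in $\Pi$, and that some index has depth at least $t_0+w-1$ in $\Pi'$. Then $\pi(\Pi,\Pi')\ge p_1/3$.
\end{lemma}

\begin{proof}
Take samples $\bx,\by$ with these shapes, in different cells of $\cT_0$. Condition on a type $1$ label whose interval contains $t_0,\dots,t_0+w-1$; this label has probability $p_1$. Let $X$ be the set of indices of depth at most $t_0$ in $\Pi$, and let $Y$ be a heavy class of $\Pi'_{t_0+w-1}$. For $i\in X$ and $j\in Y$, the sum
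$$g(i)=\sum_{t=t_0}^{t_0+w-1}\xi([x_i]_{t+1},[y_j]_t)$$
does not depend on $j$. Let $S=\{i\in X:g(i)\ge1\}$ and $S'=\{i\in X:g(i)=0\}$.

We have $\Pr(g(i)\ge1)\ge w(\rho/2)(1-\rho)^{w-1}\ge200\beta$. The values of $g$ on different classes of $\Pi_{t_0+1}$ are independent, and the classes meeting $X$ are not heavy. By (O2), $S$ has measure at least $\beta$ with probability at least $0.96$. Since $\Pr(g(i)\ne0)\le800\beta$, the same holds for $S'$ with probability at least $0.99$.

On $X\times Y$, write \eqref{walk} as $R(i,j)+\delta g(i)$, so that $R$ is independent of $g$. By \eqref{clip} and Markov's inequality, with probability at least $0.9$ we have $R\in[\delta,2\omega_1-\delta]$ on at least half of $S\times Y$.

Now negate all the variables occurring in $g$. This preserves the distribution, and leaves the entries on $S'\times Y$ unchanged. No entry on $S\times Y$ increases, and those with $R\in[\delta,2\omega_1-\delta]$ decrease by at least $2\delta$. By (O1), with probability at least $0.85$ one of the two matrices is not $\beta$-flat. So each fails with probability greater than $1/3$.
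\end{proof}

For a heavy class $X$ of $\Pi_t$, let $e(X)$ be the measure of its set of indices of depth exactly $t$. Call $X$ {\em useful} unless $e(X)<160\beta$ and $X$ has measure greater than $1-\beta$. Let $e_t(\Pi)$ be the sum of $e(X)$ over the useful classes of $\Pi_t$. Then $\sum_te_t(\Pi)\le1$, and $e_t(\Pi)$ falls short of the measure of the indices of depth $t$ by at most $160\beta$.

\begin{lemma}\label{typetwo}
In the symmetric case, let $\Pi,\Pi'$ be separated, and let $I$ be a set of at most $w$ consecutive levels. Then
$$\pi(\Pi,\Pi')\ge2\cdot10^{-7}p_2\sum_{t\in I}e_t(\Pi)e_t(\Pi').$$
\end{lemma}

\begin{proof}
Condition on a type $2$ label whose interval contains $I$. For a useful class $X$, put $a(X)=0$ if $e(X)<160\beta$. Otherwise define $a(X)$ by
$$20\beta\le2^{-a(X)}e(X)<40\beta,$$
so that $2\le a(X)\le J$. In both cases $2^{a(X)}\beta\ge e(X)/160$.

Include each class at the next level inside $X$ independently with probability $2^{-a(X)}$. We claim that the resulting set has measure in $[\beta,1-\beta]$ with probability at least $1/2$. If $a(X)=0$, this is certain, as $X$ is useful. Otherwise the lower bound fails with probability at most $0.2$, by (O2) applied to the indices counted by $e(X)$. The upper bound fails with probability at most $0.3$, since the expected measure is at most $1/4$.

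For each $t\in I$, and each pair of useful classes $X\in\Pi_t$ and $Y\in\Pi'_t$, consider the $(a(X),a(Y))$-bump on the corresponding pair of cells. Call it {\em visible} if $\sigma\ne0$ and the sets $S,T$ that it induces in $[K]$ both have measure in $[\beta,1-\beta]$. These events are independent, and each has probability between $10^{-6}e(X)e(Y)$ and $1/400$. We can therefore select some of these bumps so that the sum $Q$ of their probabilities of being visible satisfies
$$10^{-6}\sum_{t\in I}e_t(\Pi)e_t(\Pi')\le Q\le1/2.$$

Fix a selected bump, and let $R$ be the value of \eqref{walk} without it. Consider the event that this bump is visible, no other selected bump is visible, and $R\in[\delta,2\omega_2-\delta]$ on at least half of $S\times T$. Given that the bump is visible, this event has probability at least $1-0.5-0.1$, by \eqref{clip}. It is invariant under changing the sign of $\sigma$. That change leaves the rows outside $S$ alone, and alters the density on $S\times T$ by at least $\delta$. By (O1), the matrix is not $\beta$-flat on at least half of the event. The events for different bumps are disjoint, so the conditional probability that the matrix is not $\beta$-flat is at least $0.2Q$.
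\end{proof}

\begin{lemma}\label{shapes}
Let $\Pi,\Pi'$ be independent random separated shapes, identically distributed in the symmetric case. Then $\E\,\pi(\Pi,\Pi')\ge70\epsilon$.
\end{lemma}

\begin{proof}
In the rectangular case $w=1$. Apply Lemma \ref{typeone} with $t_0$ equal to the smaller of the two maximum depths, exchanging the shapes if necessary. This gives $\pi\ge p_1/3$ for every pair.

In the symmetric case, let $\lambda(\Pi)$ be the least $t$ such that at least half the indices have depth at most $t$. Let $t_0$ be an integer median of $\lambda(\Pi)$. If with probability at least $1/4$ some index has depth at least $t_0+w-1$, then Lemma \ref{typeone} gives $\E\pi\ge p_1/24$.

Otherwise, with probability at least $1/4$, we have $\lambda(\Pi)\ge t_0$ and all depths are less than $t_0+w-1$. Let $I$ be the set of levels from $t_0$ to $t_0+w-1$. For these shapes, $\sum_{t\in I}e_t(\Pi)\ge1/2-160\beta w\ge1/4$. Hence $\sum_{t\in I}\E e_t(\Pi)\ge1/16$. By Lemma \ref{typetwo} and Cauchy--Schwarz,
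$$\E\pi\ge2\cdot10^{-7}p_2\sum_{t\in I}(\E e_t(\Pi))^2\ge\frac{2\cdot10^{-7}p_2}{256w}\ge70\epsilon.\qedhere$$
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem \ref{main}(b)]
By \eqref{avg} and Lemma \ref{transfer}, we can fix an outcome that has $\av A\le12$ and the property in that lemma. Suppose that $A$ has a fair block partition of order at most $n_{t^*}$, symmetric in the symmetric case.

On each side, the anchored vertices of $U$ are partitioned into {\em pieces} $Z\cap X$, where $Z$ is a class, $X\in\cT_0$ and $|Z\cap X|\ge|Z|/20000$. By Lemma \ref{anchor}, the pieces cover at least $0.45n$ vertices. Choose a random row piece, with probability proportional to its size, and let $\bx$ consist of $K$ independent uniform elements of it. Define $\by$ independently from the columns. Each entry is uniform on a set containing at least $9/10$ of $U$, so both samples are spread.

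The two pieces lie in a good block with probability at least $1-3\epsilon/0.45^2\ge1-15\epsilon$, and then they span a $\beta/2$-flat submatrix. By Lemma \ref{sample}, $A[\bx,\by]$ fails to be $\beta$-flat with probability at most $16\epsilon$. Lemma \ref{transfer} now gives $\E\pi(\Pi,\Pi')\le18\epsilon$.

On the other hand, each cell of $\cT_{t^*+1}$ contains a proportion at most $20000n_{t^*}/n_{t^*+1}$ of any piece, which is far less than $K^{-2}$. So both shapes are separated with probability at least $1/2$. Conditioning on this and applying Lemma \ref{shapes} gives $\E\pi(\Pi,\Pi')\ge35\epsilon$, a contradiction. Thus there is no such fair partition.

Finally, form a random graph $G$ on $V$ by including each edge $xy$ independently with probability $(A(x,y)+12)/(2\omega_1+12)$. Let $n\to\infty$. By Hoeffding's inequality and a union bound, with high probability the densities between all pairs of sets of size at least $\epsilon n/(2n_{t^*})$ are within $o(1)$ of their expectations. In particular, the density of $G$ is at least $3/(2\omega_1)-o(1)$, so its normalized adjacency matrix has entries at most $\omega_1\le D$.

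The density of $G$ is also at most $(24+o(1))/(2\omega_1+12)$. Hence every $(\epsilon)$-regular block with sides of size at least $n/(2n_{t^*})$ is good for $A$, and an $(\epsilon)$-regular block partition of order at most $n_{t^*}$ would be fair. The same is true of an $(\epsilon)$-regular partition of $G$ with $1/\epsilon\le k\le n_{t^*}$ classes, since at most $2\epsilon k^2+k\le3\epsilon k^2$ of its blocks could fail to be good. As $n_{t^*}\ge\twr_{t^*/2}(1)$ and $t^*\asymp h$, the proof is complete.
\end{proof}

\section{Final remarks}

The exponent $16/3$ can be read off from the construction. When $D=\infty$, the one-sided perturbations can be sustained for about $w\epsilon^{-5}$ levels, and they confine a regular partition to a window of about $w$ scales. The bumps rule out partitions inside such a window. They must, however, be placed on $w$ times as many pairs, which leaves less weight for each pair, and they last for about $\epsilon^{-6}w^{-2}\ell^{-2}$ levels. The two lengths agree when $w^3\asymp1/(\epsilon\ell^2)$.

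Multiplying all edge probabilities in the last proof by a fixed constant $\theta\in(0,1]$ does not affect the argument about partitions. The lower bounds in Theorems \ref{mat} and \ref{sym} therefore hold for graphs of arbitrarily small density.

We have not tried to optimize the constants $c$ and $C$. We have also used one parameter for the size of the subsets, the error in the density and the proportion of irregular pairs. It would be interesting to find the height when these three vary independently.

\end{document}
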